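\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
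\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Tate--Shafarevich groups of twisted symmetric squares and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tate--Shafarevich groups, symmetric squares, hyperelliptic curves, congruences of Hilbert modular forms}
\subjclass[2020]{Primary 11G40, Secondary 11F33, 11G05, 11G30}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication whose $j$-invariant lies outside $[0,1728]$. We prove that, for every $n$ coprime to a constant depending on $E$, infinitely many real quadratic twists of the symmetric square of $E$ have an element of order $n$ in their Tate--Shafarevich group. As an application, we show that every large prime is a base change congruence prime for $E$, in the sense of Doi, Hida and Ishii, over infinitely many real quadratic fields.
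\end{abstract}

\maketitle

\section{Introduction}

\subsection{Divisibility in families of quadratic twists}

Nagell \cite{Nagell} proved in 1922 that every integer $n\ge 1$ is the order of an ideal class in infinitely many imaginary quadratic fields. The real case is due to Yamamoto \cite{Yamamoto}. Bloch and Kato \cite{BK} attached to any motive a Tate--Shafarevich group generalizing the class group, so Nagell's problem can be posed for any family of quadratic twists: does a given integer occur as the order of an element of one of these groups?

Little is known beyond class groups. For elliptic curves over $\Q$, infinite families with $p$-torsion in the Tate--Shafarevich group have been constructed for $p=2,3,5,7,13$ \cite{Kramer,Cassels,Fisher,Matsuno}. These constructions use rational $p$-isogenies, so they cannot reach large primes.

We study the problem for the symmetric square of an elliptic curve $E/\Q$. Let $\chi$ be the character of a real quadratic field, and let $\Sha(\Sym^2E\otimes\chi)$ be the odd part of the Tate--Shafarevich group of $\Sym^2E\otimes\chi$ (see Section \ref{sec:notation}). The Bloch--Kato conjecture relates this group to the critical value $L(\Sym^2E\otimes\chi,2)$. Much work has been devoted to Selmer groups of this kind, including their finiteness \cite{DFG,NT}. As far as we know, there was no curve $E$ for which every large prime had been shown to occur in the groups $\Sha(\Sym^2E\otimes\chi)$.

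\subsection{The specialization method}

Most constructions of quadratic fields with large class group follow a geometric pattern, made explicit by Mestre \cite{Mestre} and by Gillibert and Levin \cite{GL}. For a finite Galois module $M$, the steps are as follows.
\begin{enumerate}
\item Find a hyperelliptic curve $X/\Q$ and a class in $H^1(X,M)$ that is negated by the hyperelliptic involution.
\item Prove that this class has order $n$ over $\overline\Q$.
\item At each prime, find points of $X$ where the class satisfies the required local condition.
\item Specialize at quadratic points, using Hilbert's irreducibility theorem.
\end{enumerate}
For class groups one takes $M=\mu_n$, and step (1) asks for a rational torsion point on the Jacobian of $X$.

\subsection{Our contribution to the symmetric square}

We carry out these steps for $M=\Sym^2E[n]$.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve without complex multiplication. Assume that one of the following holds:
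\begin{enumerate}
\item $j(E)\notin[0,1728]$;
\item $E$ has a rational isogeny of prime degree $\ell$.
\end{enumerate}
Then there is an integer $N_E\ge1$ with the following property. For every $n$ coprime to $N_E$, there are infinitely many real quadratic fields whose character $\chi$ is such that $\Sha(\Sym^2E\otimes\chi)$ has an element of order $n$. In case \textup{(2)} one may take $N_E=2\ell$.
\end{theorem}

The main case is (1). It says that $a<0$ in a model $y^2=x^3+ax+b$ with $b\neq0$, and it places no condition on the torsion or the reduction of $E$. It holds for half of all elliptic curves ordered by height, including all non-CM curves of positive discriminant. We do not treat curves with $0<j(E)<1728$ and no rational isogeny, since for them our construction produces only imaginary quadratic fields.

For step (1) we start from a curve with two maps to $E$ whose Kummer classes have cup product zero. The vanishing gives a torsor under a Heisenberg group, a device familiar from quadratic Chabauty \cite{Kim,BD}. Dividing one of the maps by $n$ turns this torsor into an abelian one. In case (1) most of the work lies in step (3).

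\subsection{Applications to congruences}

Doi, Hida and Ishii \cite{DHI} studied the primes at which a base change Hilbert newform is congruent to a newform that is not a base change. They conjectured that these primes are governed by twisted adjoint $L$-values. Theorem \ref{thm:main} shows that, as the field varies, all large primes occur.

\begin{theorem}\label{thm:congruence}
Let $E$ be as in Theorem \ref{thm:main} and let $p$ be a sufficiently large prime. For infinitely many real quadratic fields $F$, there is a Hilbert newform $g$ over $F$ such that:
\begin{enumerate}
\item $g$ has parallel weight $2$, trivial character, and level supported at the primes of bad reduction of $E$;
\item $g$ is not a base change from $\Q$;
\item the Galois representation of $g$ modulo some prime above $p$ is $E[p]|_{G_F}$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:covers} introduces the curves with two maps to $E$. Steps (1) and (2) are carried out in Section \ref{sec:class}, and step (3) in Section \ref{sec:local}. We prove Theorem \ref{thm:main} in Section \ref{sec:global} and Theorem \ref{thm:congruence} in Section \ref{sec:application}.

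\subsection{Notation}\label{sec:notation}

We fix a non-CM curve $E:y^2=f(x)=x^3+ax+b$ with $a,b\in\Z$; thus $ab\ne0$.
\begin{itemize}
\item $\Delta=4a^3+27b^2$.
\item $p$ is an odd prime and $v$ is any prime.
\item $G_K$ is the absolute Galois group of a field $K$. Cohomology of schemes is \'etale cohomology.
\item $L_v$ is the compositum of the quadratic extensions of $\Q_v$.
\item $W_p=\Sym^2T_pE$. Its Tate dual $\Ad_p=W_p(-1)$ is the module of trace zero endomorphisms of $T_pE$.
\item For a character $\chi$ with $\chi^2=1$, we put $V_{p,\chi}=W_p\otimes\chi\otimes\Q_p$ and $A_{p,\chi}=V_{p,\chi}/(W_p\otimes\chi)$.
\end{itemize}
Let $\Lambda$ be a stable lattice in a $p$-adic representation $V$ of $G_\Q$. As in \cite{BK}, $\Sel(\Lambda)$ is the group of classes in $H^1(\Q,V/\Lambda)$ that lie in the image of $H^1_f(\Q_v,V)$ for every $v$, and $\Sha(\Lambda)$ is its quotient by the image of $H^1_f(\Q,V)$. We set
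\[
\Sha(\Sym^2E\otimes\chi)=\bigoplus_{p\text{ odd}}\Sha(W_p\otimes\chi).
\]

\section{Double covers with two maps to \texorpdfstring{$E$}{E}}\label{sec:covers}

Let $q\in\Q[x]$ be squarefree, of degree $1$ or $2$, and coprime to $f$. Let $C$ be the smooth projective curve given by
\begin{equation}\label{eq:C}
C:\quad y^2=f(x),\qquad w^2=q(x).
\end{equation}
It is geometrically connected. It carries the commuting involutions $\iota:y\mapsto-y$ and $\sigma:w\mapsto-w$, and $C/\iota$ has genus $0$. The map $P=(x,y):C\to E$ has degree $2$ and satisfies $P\iota=-P$ and $P\sigma=P$.

\begin{definition}
An \emph{admissible pair} $(q,R)$ consists of such a polynomial $q$ and a non-constant morphism $R:C\to E$ over $\Q$ with $R\iota=R\sigma=-R$.
\end{definition}

The first example comes from the classical device of cutting $E$ with horizontal lines.

\begin{lemma}\label{lem:pair1}
There is an admissible pair with $q=-3x^2-4a$ and $\deg R=6$.
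\end{lemma}

\begin{proof}
If $\pm\beta$ are the roots of $q$, then $f(\beta)f(-\beta)=\Delta/27\neq0$, so $q$ is coprime to $f$. Put $x'=(-x+w)/2$ and $x''=(-x-w)/2$. Then $x'+x''=-x$ and $x'x''=x^2+a$, so
\[
f(Z)-f(x)=(Z-x)(Z-x')(Z-x'').
\]
Hence $P'=(x',y)$ and $P''=(x'',y)$ are morphisms $C\to E$ with $P+P'+P''=0$. They are negated by $\iota$ and interchanged by $\sigma$. They have the same $y$-coordinate as $P$, so they have degree $2$. Take $R=P'-P''$. The parallelogram law gives $\deg R=2\deg P'+2\deg P''-\deg P=6$.
\end{proof}

The second example is taken from Rubin and Silverberg.

\begin{lemma}\label{lem:pair2}
If $E$ has a rational isogeny of prime degree $\ell$, there is an admissible pair with $\deg q=1$ and $\deg R\mid 2\ell$.
\end{lemma}

\begin{proof}
As $E$ has no CM, \cite[Propositions 2.9, 2.11 and the proof of Theorem 3.1]{RS} give $r,s\in\Q(x)$ and a linear polynomial $q$, coprime to $f$, such that $f\circ r=qfs^2$. Here $\deg r=1$ if $\ell=2$, and $\deg r=\ell$ otherwise. Take $R=(r(x),s(x)yw)$, which has degree $2\deg r$.
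\end{proof}

\section{A cohomology class of order \texorpdfstring{$n$}{n}}\label{sec:class}

Fix an admissible pair $(q,R)$ and an integer $n>1$ coprime to $2\deg R$. Put $M=\Sym^2E[n]$. We write $s\cdot s'\in M$ for the product of $s,s'\in E[n]$, and $M_p$ for the $p$-primary part of $M$. We shall use the idempotent
\[
\varepsilon=\tfrac14(1+\iota^*)(1-\sigma^*).
\]
In this section $K$ is any field of characteristic $0$.

\subsection{Heisenberg torsors}

\begin{lemma}\label{lem:vanishing}
We have $\varepsilon H^i(C_K,M)=0$ for all $i$.
\end{lemma}

\begin{proof}
By the Hochschild--Serre spectral sequence we may assume that $K$ is algebraically closed. Then $\sigma$ acts trivially on $H^0$ and $H^2$. The $\iota$-invariant part of $H^1$ is $H^1((C/\iota)_K,M)=0$.
\end{proof}

Let $U$ be the group $E[n]\times E[n]\times M$, with coordinatewise Galois action and multiplication
\begin{equation}\label{eq:heis}
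(s_1,s_2,m)(s_1',s_2',m')=(s_1+s_1',\ s_2+s_2',\ m+m'+s_1\cdot s_2').
\end{equation}
It is a central extension of $E[n]^2$ by $M$. Pulling back $[n]:E\to E$ along $P$ and $R$ gives two $E[n]$-torsors on $C$, with classes $\kappa_P$ and $\kappa_R$. By a \emph{lift} we mean a $U$-torsor $\cT$ on $C_K$ together with an isomorphism between $\cT/M$ and the product of these two torsors.

\begin{lemma}\label{lem:lift}
Lifts exist, and any two differ by an element of $H^1(C_K,M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:heis}, the obstruction to lifting is $\pm\kappa_P\cup\kappa_R\in H^2(C_K,M)$. This class is fixed by $\iota$ and negated by $\sigma$, so it vanishes by Lemma \ref{lem:vanishing}. The second assertion holds because $M$ is central.
\end{proof}

\subsection{Division by \texorpdfstring{$n$}{n}}

Consider the \'etale cover of $C$ given by
\[
C_n=\{(c,Q)\in C\times E:\ P(c)=nQ\}.
\]
We let $\iota(c,Q)=(\iota c,-Q)$ and $\sigma(c,Q)=(\sigma c,Q)$. For $s\in E[n]$ we put $\tau_s(c,Q)=(c,Q+s)$.

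\begin{lemma}\label{lem:surjective}
The curve $C_n$ is geometrically connected, and $\kappa_R$ maps its geometric fundamental group onto $E[n]$.
\end{lemma}

\begin{proof}
It suffices to show that $(\kappa_P,\kappa_R):\pi_1(C_{\overline\Q})\to E[n]^2$ is surjective. Each component is surjective, because $\deg P$ and $\deg R$ are coprime to $n$. The image is stable under $\sigma$, which acts as $(1,-1)$. As $n$ is odd, the image is the product of its two projections.
\end{proof}

Let $\cT$ be a lift. Over $C_n$, the point $Q$ trivializes the torsor $\kappa_P$. This reduces the structure group of $\cT$ to the subgroup $\{s_1=0\}$, which is the direct product $E[n]\times M$. Projecting to $M$, we obtain a class $\zeta\in H^1(C_{n,K},M)$. Define
\begin{equation}\label{eq:xi}
\xi=\varepsilon\zeta.
\end{equation}
Changing $\cT$ changes $\zeta$ by the pullback of a class in $H^1(C_K,M)$. By Lemma \ref{lem:vanishing}, $\xi$ does not depend on $\cT$. In particular it is compatible with extension of $K$.

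\begin{proposition}\label{prop:order}
The class $\xi$ has order $n$ in $H^1(C_{n,\overline\Q},M)$.
\end{proposition}

\begin{proof}
Replacing the trivialization $Q$ by $Q+s$ conjugates the subgroup $\{s_1=0\}$ by $(\delta s,0,0)$, where $\delta=\pm1$ depends only on conventions. By \eqref{eq:heis},
\[
(s,0,0)(0,s_2,m)(s,0,0)^{-1}=(0,s_2,m+s\cdot s_2).
\]
Hence $(\tau_s^*-1)\zeta=\delta\,s\cdot\kappa_R$.

We have $\iota\tau_s=\tau_{-s}\iota$ and $\sigma\tau_s=\tau_s\sigma$, and both involutions negate $\kappa_R$. The same formula therefore holds with $\iota^*\zeta$, $-\sigma^*\zeta$ or $-\iota^*\sigma^*\zeta$ in place of $\zeta$. Averaging gives
\[
(\tau_s^*-1)\xi=\delta\,s\cdot\kappa_R.
\]
Take $s$ of order $n$. By Lemma \ref{lem:surjective}, the homomorphism $s\cdot\kappa_R$ takes the value $s\cdot s$, which has order $n$.
\end{proof}

\subsection{The hyperelliptic curve \texorpdfstring{$X_n$}{Xn}}

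Put $u=x(Q)$ and write
\[
x(nQ)=\varphi(u)=\Phi(u)/\Psi(u)^2
\]
in terms of the usual division polynomials. Thus $\Phi$ is monic of degree $n^2$, and $\Psi^2$ has degree $n^2-1$ and leading coefficient $n^2$. The quotient $X_n=C_n/\iota$ is the hyperelliptic curve
\begin{equation}\label{eq:Xn}
X_n:\quad z^2=h(u),\qquad h=\Psi^{2\deg q}\,q(\Phi/\Psi^2),
\end{equation}
with hyperelliptic involution $\sigma$. As $n$ is odd, $H^1(X_n,M)=H^1(C_n,M)^\iota$. So $\xi$ is a class on $X_n$ with $\sigma^*\xi=-\xi$.

Let $Y\subset\PP^1$ be the complement of the branch locus of $u:X_n\to\PP^1$, and let $\psi$ be the character of this double cover. Over $Y$, the class $\xi$ descends uniquely to $H^1(Y,M\otimes\psi)$. A point $t\in Y(K)$ thus gives a character $\chi_t$ of $G_K$ and a class
\[
\xi_t=(\xi_{t,p})_{p\mid n}\in H^1(K,M\otimes\chi_t)=\bigoplus_{p\mid n}H^1(K,M_p\otimes\chi_t).
\]
For $t\neq\infty$, the character $\chi_t$ cuts out $K(\sqrt{h(t)})$. The restriction of $\xi_t$ to the field cut out by $\chi_t$ is the value of $\xi$ at a point of $X_n$ above $t$. We identify $M_p\otimes\chi_t$ with $A_{p,\chi_t}[n]$.

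\section{The local conditions}\label{sec:local}

\begin{definition}
A point $t\in Y(\Q_v)$ is \emph{good} if, for every $p\mid n$, the image of $\xi_{t,p}$ in $H^1(\Q_v,A_{p,\chi_t})$ comes from $H^1_f(\Q_v,V_{p,\chi_t})$.
\end{definition}

The sheaf $M\otimes\psi$ and the class $\xi$ are trivialized by a finite \'etale cover of $Y$. By Krasner's lemma, the isomorphism class of $(\chi_t,\xi_t)$ is locally constant in $t$. In particular the good points form an open set.

From now on we use the pair of Lemma \ref{lem:pair1} in case (1) of Theorem \ref{thm:main}, and that of Lemma \ref{lem:pair2} in case (2). The goal of this section is the following.

\begin{proposition}\label{prop:local}
There is a multiple $N_E$ of $\deg R$, equal to $2\ell$ in case \textup{(2)}, such that the following holds for $n$ coprime to $N_E$. For every prime $v$ there is a good point $t\in Y(\Q_v)$. If $v\mid n$, it can be chosen with $\chi_t$ unramified.
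\end{proposition}

\begin{proof}[Proof in case \textup{(2)}]
Here $h$ has odd degree, so there is a single point of $X_n$ above $u=\infty$. It is fixed by $\sigma$, so the value of $\xi$ there is $0$. If $t\in\Q_v$ is close to $\infty$, the points of $X_n(L_v)$ above $t$ are close to this point. Then $\xi_t$ vanishes over $L_v$. As $[L_v:\Q_v]$ is a power of $2$, we get $\xi_t=0$. Finally, since $\deg h$ is odd, we can choose such a $t$ with $h(t)$ a square.
\end{proof}

In the rest of this section, apart from Lemma \ref{lem:criteria}, we are in case (1). Thus $\gcd(n,6)=1$ and
\begin{equation}\label{eq:h}
h=-3\Phi^2-4a\Psi^4.
\end{equation}
In particular $\infty\in Y(\Q)$, and $\chi_\infty$ is the character of $\Q(\sqrt{-3})$.

\subsection{Two vanishing criteria}

\begin{lemma}\label{lem:criteria}
Let $v\ne p$, and let $\chi$ be a character of $G_{\Q_v}$ with $\chi^2=1$.
\begin{enumerate}
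\item Suppose that $E$ has good reduction at $v$, or that it has potentially good reduction and $p\ge5$. If $c\in H^1(\Q_v,A_{p,\chi})$ vanishes on an open subgroup of inertia of index coprime to $p$, then $c=0$.
\item If $H^0(\Q_v,(\Ad_p/p)\otimes\chi)=0$, then $H^1(\Q_v,A_{p,\chi})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A_{p,\chi}$ and $V=V_{p,\chi}$, and let $I$ be the inertia group. The eigenvalues of Frobenius on $V^I$ have absolute value $v$ if the reduction is potentially good, and $v^2$ otherwise. In particular $H^0(\Q_v,V)=0$.

In (1), the class $c$ is unramified. The group $I$ acts through a finite quotient of order coprime to $p$, so $A^I$ is a quotient of $V^I$. Hence Frobenius minus $1$ is surjective on $A^I$, and $c=0$.

In (2), local duality and Nakayama's lemma give $H^2(\Q_v,W_p\otimes\chi)=0$. So $H^1(\Q_v,V)$ surjects onto $H^1(\Q_v,A)$, and $H^1(\Q_v,V)=0$ by the Euler characteristic formula.
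\end{proof}

\subsection{Odd primes of potentially good reduction}

The next lemma shows that $\xi_t$ is unramified unless the roots of $h$ nearest to $t$ fall into groups of even size. This is modelled on the notion of an \"ubereven cluster in \cite{DDMM}.

\begin{lemma}\label{lem:chart}
Let $v\nmid 2p$. Let $K$ be a finite extension of the completed maximal unramified extension of $\Q_v$, over which $M_p$ is constant. Suppose that an open part of $X_{n,K}$ has an equation $z^2=H(Z)$, with $\sigma$ acting by $z\mapsto-z$. Assume that $H\in\cO_K[Z]$, that $H(0)$ is a unit, and that the reduction $\overline H$ is not a square. Then the $p$-part of $\xi$ vanishes at the two points with $Z=0$.
\end{lemma}

\begin{proof}
The scheme $\cX=\Spec\cO_K[Z,z,1/H]/(z^2-H)$ is smooth over $\cO_K$, and its special fibre is irreducible. The residue of the $p$-part of $\xi$ along this fibre lies in $M_p(-1)$, on which $\sigma$ acts trivially. Since $\sigma^*\xi=-\xi$, the residue is zero. By purity the class extends to $\cX$. The points with $Z=0$ extend to $\cO_K$-points of $\cX$, and $H^1(\cO_K,M_p)=0$.
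\end{proof}

Suppose that $n$ is coprime to $v\cdot\#E(L_v)_{\mathrm{tors}}$. Then $[n]$ is bijective on $E(L_v)$ and on each of its closed subgroups. Given $x_0\in\Q_v$, choose $P_0\in E(L_v)$ with $x(P_0)=x_0$, and let $Q_0\in E(L_v)$ be the unique point with $nQ_0=P_0$. Galois acts on $Q_0$ by the same signs as on $P_0$. Hence
\begin{equation}\label{eq:divide}
t(x_0):=x(Q_0)\in\Q_v,\qquad \varphi(t(x_0))=x_0.
\end{equation}

\begin{proposition}\label{prop:odd}
Let $v$ be an odd prime of potentially good reduction, and let $p\mid n$ with $p\neq v$. The image of $\xi_{t,p}$ in $H^1(\Q_v,A_{p,\chi_t})$ is zero in each of the following cases:
\begin{enumerate}
\item $|b|_v^2\le|a/3|_v^3$ and $t=\infty$;
\item $|b|_v^2>|a/3|_v^3$, the integer $n$ is coprime to $v\cdot\#E(L_v)_{\mathrm{tors}}$, and $t=t(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inertia acts on $T_pE$ through a group of order dividing $24$. So there is a field $K$ as in Lemma \ref{lem:chart}, of ramification index $2^i3^k$, containing the finitely many square and cube roots used below. By Lemma \ref{lem:criteria}(1), it suffices to find an equation as in Lemma \ref{lem:chart} in which $Z=0$ corresponds to $t$. Over $K$ we may rescale $(x,a,b)$ to $(x/\lambda,a/\lambda^2,b/\lambda^3)$.

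We record a formula for $v=3$. For the cubic $y^2=x^3$, homogeneity gives $\Phi=u^{n^2}$ and $\Psi^2=n^2u^{n^2-1}$. Translating, and using $n^2\equiv1\pmod3$, we find that for $y^2=(x+c)^3$ in characteristic $3$,
\begin{equation}\label{eq:cusp}
\overline\Psi^2=(u+c)^{n^2-1},\qquad \overline\Phi=u\,(u+c)^{n^2-1}.
\end{equation}

In (1), rescale so that $a=3$. Then $b\in\cO_K$ and $h=-3(\Phi^2+4\Psi^4)$. Take
\[
H(Z)=Z^{2n^2}(\Phi^2+4\Psi^4)(1/Z),
\]
so that $H(0)=1$. We must show that $\overline\Phi^2+4\overline\Psi^4$ is not a square. If $v\ge5$, the rescaled model has good reduction, because $a$ is a unit and $j(E)$ is integral. Then $\overline\Phi\pm2\sqrt{-1}\,\overline\Psi^2$ are coprime and of odd degree, so their product is not a square. If $v=3$, then \eqref{eq:cusp} gives
\[
\overline\Phi^2+4\overline\Psi^4=(u+c)^{2n^2-2}(u^2+1),
\]
which is not a square either.

In (2), rescale so that $b=1$, and write $a=3d^2$ with $|d|_v<1$. We may take $P_0=(0,1)$, which has non-singular reduction. So does $Q_0$, as it lies in the closure of $\Z P_0$. Since $n\overline Q_0=(0,1)$, both coordinates of $Q_0$ are integral and $y(Q_0)$ is a unit. Moreover $\Psi(t)$ is a unit: for $v\ge5$ because the model has good reduction and $n\overline Q_0\neq0$, and for $v=3$ by \eqref{eq:cusp}.

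From $[n]^*(dx/y)=n\,dx/y$ we get $\varphi'(t)=n/y(Q_0)$. As $\Phi(t)=0$, it follows that $\Phi'(t)=\varphi'(t)\Psi(t)^2$ is a unit. Take
\[
H(Z)=\frac{h(t+dZ)}{-3d^2}=\Bigl(\frac{\Phi(t+dZ)}{d}\Bigr)^2+4\Psi(t+dZ)^4.
\]
This polynomial is integral, and it is congruent to $\Phi'(t)^2Z^2+4\Psi(t)^4$ modulo the maximal ideal. Hence $H(0)$ is a unit and $\overline H$ is not a square.
\end{proof}

\subsection{The prime \texorpdfstring{$2$}{2} and primes of potentially multiplicative reduction}

\begin{lemma}\label{lem:mult}
Suppose that $\operatorname{ord}_vj(E)<0$ and that $n$ is coprime to $v(v^2-1)\operatorname{ord}_vj(E)$. Then every $t\in Y(\Q_v)$ is good.
\end{lemma}

\begin{proof}
Let $p\mid n$. By Tate's uniformization, the image of inertia in $\GL(E[p])$ contains an element of order $p$. Its fixed space in $\Ad_p/p$ is a line, on which $G_{\Q_v}$ acts by the mod $p$ cyclotomic character. This character has order greater than $2$, so Lemma \ref{lem:criteria}(2) applies to every $\chi$.
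\end{proof}

\begin{lemma}\label{lem:two}
There is an integer $N_2\ge1$, depending only on $E$, such that $Y(\Q_2)$ has a good point whenever $n$ is coprime to $N_2$.
\end{lemma}

\begin{proof}
The semisimplification of $\Ad_p\otimes\Q_p$, as a representation of the Weil group of $\Q_2$, comes from a representation $\rho$ over a number field that does not depend on $p$. Either $\rho$ has finite image or it is a sum of three characters. In both cases, for all but finitely many $p$, a character of order at most $2$ occurs in $\Ad_p/p$ only if it occurs in $\rho$. At most three characters occur in $\rho$.

The non-zero values of $-3x^2-4a$ on $\Q_2$ represent all the square classes represented by the binary form $\langle-3,-a\rangle$. These classes form a coset of the norm group of $\Q_2(\sqrt{-3a})$, so there are at least four of them. Choose $x_0\in\Q_2$ with $q(x_0)\ne0$ such that the character of $\Q_2(\sqrt{q(x_0)})$ does not occur in $\rho$.

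Let $N_2$ be the product of $2\,\#E(L_2)_{\mathrm{tors}}$ and the finitely many excluded primes $p$. Then the point $t(x_0)$ of \eqref{eq:divide} is good by Lemma \ref{lem:criteria}(2).
\end{proof}

\subsection{Primes dividing \texorpdfstring{$n$}{n}}

We use the following consequence of Olsson's comparison theorem \cite{Olsson}; see \cite[\S2]{Kim}.

\begin{theorem}\label{thm:olsson}
Let $K/\Q_p$ be finite and unramified, let $D/K$ be a smooth projective curve with good reduction, and let $c,c'\in D(K)$. Then the $\Q_p$-pro-unipotent \'etale torsor of paths from $c$ to $c'$ on $D_{\overline K}$ has a $\Bcris$-point fixed by $G_K$.
\end{theorem}

\begin{proposition}\label{prop:crys}
Let $p\mid n$ with $p\nmid 6a\Delta$. Then the image of $\xi_{\infty,p}$ in $H^1(\Q_p,A_{p,\chi_\infty})$ comes from $H^1_f(\Q_p,V_{p,\chi_\infty})$.
\end{proposition}

\begin{proof}
Let $K=\Q_p(\sqrt{-3})$. The polynomial $fq$ has degree $5$ and is separable modulo $p$, so $C$ has good reduction. There are two points $c_\pm\in C(K)$ above $x=\infty$. They are fixed by $\iota$ and interchanged by $\sigma$. At these points $x'/x$ and $x''/x$ are the primitive cube roots of unity, so $P(c_\pm)=R(c_\pm)=0$.

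Let $U_\infty=T_pE\times T_pE\times W_p$, with the group law \eqref{eq:heis}. Lemma \ref{lem:lift} applies to every power of $p$, and the groups $H^1(C_K,W_p/p^k)$ are finite. So there is a compatible system of lifts, that is, a $U_\infty$-torsor $\cT$ on $C_K$.

The origin of $E$ trivializes the fibres of $\cT/W_p$ at $c_\pm$. The fibres of $\cT$ there are therefore induced from classes $\theta_\pm\in H^1(K,W_p)$. After twisting $\cT$ by a constant class, we may assume that $\theta_+=0$. By construction, $\theta_\pm$ reduces to the $p$-part of the value of $\zeta$ at $(c_\pm,0)\in C_n(K)$. By \eqref{eq:xi}, the restriction of $\xi_{\infty,p}$ to $K$ is then the reduction of $\pm\theta_-/2$.

Since its fibre at $c_+$ is trivial, $\cT$ is given by a $G_K$-equivariant homomorphism $\pi_1(C_{\overline K},c_+)\to U_\infty$. Its fibre at $c_-$ is the push-out of the torsor of paths from $c_+$ to $c_-$. Choose a cocycle representing $\theta_-$. Theorem \ref{thm:olsson} gives $\gamma=(s_1,s_2,m)\in U_\infty(\Bcris)$ with
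\[
(0,0,\theta_-(g))=\gamma^{-1}g(\gamma)\qquad\text{for all }g\in G_K.
\]
It follows that $s_1$ and $s_2$ are fixed by $G_K$, and that $\theta_-(g)=g(m)-m$. Thus $\theta_-$ maps into $H^1_f(K,W_p\otimes\Q_p)$. Projecting to the $\chi_\infty$-eigenspace of $\Gal(K/\Q_p)$, we conclude that $\xi_{\infty,p}$ is the reduction of a crystalline class in $H^1(\Q_p,W_p\otimes\chi_\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} in case \textup{(1)}]
Let $N_E$ be the product of $6|a\Delta|N_2$, of the orders $\#E(L_v)_{\mathrm{tors}}$ for $v\mid 6a\Delta$, and of the integers $(v^2-1)|\operatorname{ord}_vj(E)|$ for the primes $v$ with $\operatorname{ord}_vj(E)<0$.

If $v\nmid 6a\Delta$, then $t=\infty$ is good by Propositions \ref{prop:odd}(1) and \ref{prop:crys}, and $\chi_\infty$ is unramified at $v$. This covers every $v\mid n$. If $v\mid 6a\Delta$, apply Lemma \ref{lem:two} when $v=2$. When $v$ is odd, apply Lemma \ref{lem:mult} or Proposition \ref{prop:odd}, according to the reduction type.
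\end{proof}

\section{Specialization}\label{sec:global}

\begin{lemma}\label{lem:finite}
Let $\chi$ be the character of a real quadratic field $F$. Then $\Sel(W_p\otimes\chi)=\Sha(W_p\otimes\chi)$.
\end{lemma}

\begin{proof}
Newton and Thorne \cite{NT} prove that $H^1_f(F,\Ad_p\otimes\Q_p)=0$ for every non-CM elliptic curve over a totally real field $F$ and every $p$. Hence $H^1_f(\Q,V)=0$ for $V=\Ad_p\otimes\chi\otimes\Q_p$.

Neither $V$ nor $V^*(1)=V_{p,\chi}$ has non-zero $G_\Q$-invariants. Poitou--Tate duality \cite[II.2.2]{FPR} therefore gives
\[
\dim H^1_f(\Q,V)-\dim H^1_f(\Q,V_{p,\chi})=\dim D_{\mathrm{dR}}(V)/\mathrm{Fil}^0-\dim H^0(\R,V).
\]
Since $\chi$ is even, both terms on the right equal $1$. So $H^1_f(\Q,V_{p,\chi})=0$.
\end{proof}

We now prove Theorem \ref{thm:main}, in a slightly more precise form.

\begin{theorem}\label{thm:precise}
Let $E$ be as in Theorem \ref{thm:main} and let $n>1$ be coprime to $N_E$. There are infinitely many real quadratic fields $F$, unramified at the primes dividing $n$ and not contained in $\Q(E[n])$, whose character $\chi$ is such that $\Sha(\Sym^2E\otimes\chi)$ has an element of order $n$.
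\end{theorem}

\begin{proof}
Choose a finite set $S$ of primes, containing those dividing $6na\Delta$, such that $X_n$ has a smooth proper model over $\Z[1/S]$ to which $\xi$ extends. For $v\in S$, Proposition \ref{prop:local} gives a non-empty open set $\Omega_v\subset Y(\Q_v)$ of good points, on which $\chi_t$ is unramified if $v\mid n$.

The set $\Omega_\infty=\{t\in\R:h(t)>0\}$ is also non-empty. In case (2) this holds because $\deg h$ is odd. In case (1) we have $a<0$, and by \eqref{eq:h} we may take a real root of $\Phi$, which has odd degree.

Let $F_1,\dots,F_k$ be any quadratic fields. Choose a finite Galois extension of $\Q(u)$, with group $G$, that contains $\Q(E[n])$, the $F_i$ and $\sqrt h$, and over which $\xi$ vanishes. Then $\xi$ is inflated from a class in $H^1(G,M\otimes\psi)$, which has order $n$ by Proposition \ref{prop:order}.

By Hilbert's irreducibility theorem with weak approximation \cite{Ekedahl}, there is $t\in\Q$, lying in $\Omega_v$ for all $v\in S\cup\{\infty\}$, such that the specialization map $G_\Q\to G$ is surjective. Inflation is injective on $H^1$, so $\xi_t$ has order $n$.

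Since $X_n$ is geometrically connected, some element of $G$ fixes the constants and negates $\sqrt h$. Hence $F=\Q(\sqrt{h(t)})$ is a real quadratic field, different from the $F_i$ and not contained in $\Q(E[n])$. Moreover, some element of $G_\Q$ acts as $-1$ on $M\otimes\chi_t$. So $H^0(\Q,A_{p,\chi_t})=0$ for $p\mid n$, and the maps
\[
H^1(\Q,M_p\otimes\chi_t)\longrightarrow H^1(\Q,A_{p,\chi_t})
\]
are injective.

The image of $\xi_{t,p}$ satisfies the local condition at each $v\in S$, because $t$ is good there. By properness, the points of $X_n(F)$ above $t$ extend to $\cO_F[1/S]$. So the restriction of $\xi_t$ to $F$ is unramified outside $S$, and Lemma \ref{lem:criteria}(1) gives the local condition at each $v\notin S$.

Thus $\xi_t$ gives an element of order $n$ in $\bigoplus_{p\mid n}\Sel(W_p\otimes\chi_t)$. Lemma \ref{lem:finite} completes the proof, since the $F_i$ were arbitrary.
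\end{proof}

\section{On congruences between Hilbert modular forms}\label{sec:application}

Let $\Sigma$ be the set of primes of bad reduction of $E$. Let $F$ be a real quadratic field, and let $p\ge7$ be a prime outside $\Sigma$ and unramified in $F$. Assume that:
\begin{enumerate}
\item $G_F$ acts on $E[p]$ through the full group $\GL_2(\F_p)$;
\item $H^2(F_\nu,\Ad_p/p)=0$ for all places $\nu$ above $\Sigma$.
\end{enumerate}
Let $\cR$ be the universal ring for deformations of $E[p]|_{G_F}$ that have cyclotomic determinant, are finite flat above $p$, and are unramified outside $\Sigma\cup\{p\}$. The curve $E$ is modular over $F$ by base change. We use the Taylor--Wiles theorem over totally real fields, due to Fujiwara \cite{Fujiwara}; the reducedness assertion also follows from \cite{NT}.

\begin{theorem}\label{thm:RT}
The ring $\cR$ is reduced, and finite and flat over $\Z_p$. Each of its $\overline\Q_p$-points is the Galois representation of a Hilbert newform over $F$ of parallel weight $2$, trivial character and level supported above $\Sigma$.
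\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
Let $p\nmid N_E$ be large, and let $F$ be one of the fields given by Theorem \ref{thm:precise} for $n=p$. Let $\chi$ be its character.

Condition (1) holds by Serre's open image theorem \cite{Serre}, since $F\not\subset\Q(E[p])$. The group in condition (2) is dual to $H^0(F_\nu,W_p/p)$, which embeds in $H^0(L_v,W_p/p)$ for the prime $v$ below $\nu$. For each $v\in\Sigma$ this vanishes when $p$ is large, independently of $F$. Indeed, if the reduction is potentially good, the eigenvalues on $W_p$ of a Frobenius element of $L_v$ are algebraic numbers that are different from $1$ and independent of $p$. Otherwise, for large $p$, the inertia invariants form a line on which Frobenius acts by a fixed positive power of $v$. So Theorem \ref{thm:RT} applies.

The non-trivial element $\tau$ of $\Gal(F/\Q)$ acts on $\cR$ and fixes the point $\cR\to\Z_p$ given by $T_pE$. Let $\mathfrak a$ be the kernel of this point. Then $\Hom(\mathfrak a/\mathfrak a^2,\Q_p/\Z_p)$ is $\tau$-equivariantly isomorphic to the group of classes in $H^1(F,\Ad_p\otimes\Q_p/\Z_p)$ that are flat above $p$ and unramified outside $\Sigma\cup\{p\}$. Crystalline deformations of $T_pE$ are flat. Hence restriction to $F$ embeds $\Sel(\Ad_p\otimes\chi)$ in the $(-1)$-eigenspace of $\tau$ on this group.

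By Flach's generalization of the Cassels--Tate pairing \cite{Flach}, $\Sha(\Ad_p\otimes\chi)$ is dual to $\Sha(W_p\otimes\chi)$, which is non-zero by our choice of $F$. So $\tau$ acts non-trivially on $\cR$. As $\cR$ is reduced and finite flat over $\Z_p$, it follows that $\tau$ moves some $\overline\Q_p$-point of $\cR$.

Let $g$ be the corresponding newform. Since $E[p]|_{G_F}$ is absolutely irreducible, $\cR$ is generated by traces. The Galois representation of $g$ is therefore not isomorphic to its $\tau$-conjugate, and so $g$ is not a base change.
\end{proof}

\end{document}
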